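\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent\textbf{(\thetheorem)}\ }
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Finiteness of reductive quotients of $F$-finite schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a reductive group act on an $F$-finite Noetherian ring $B$ of characteristic $p$. We prove that the ring of invariants is Noetherian and $F$-finite, and that $B$ is finitely generated over it. No finite generation of $B$ over any ring is assumed. This was known for finite groups (Fogarty) and for group schemes whose reduced identity component is a torus (Hashimoto). We prove it for all geometrically reductive group schemes, and more generally for adequate moduli spaces of $F$-finite Noetherian algebraic stacks with affine diagonal. The main step is a uniform version of Haboush's theorem. We also determine the group schemes whose invariants are Noetherian for all Noetherian algebras, and those for which this holds for all $F$-finite ones.
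\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\para
Let $k$ be a field, $G$ an affine algebraic $k$-group scheme, and $B$ a Noetherian commutative $G$-algebra. Set $A=B^G$. Duality theory can be applied to the quotient $\Spec B\to\Spec A$ once we know that $A$ is Noetherian with a dualizing complex and that $B$ is of finite type over $A$. This paper is about these finiteness properties.

If $G$ is linearly reductive, the Reynolds operator shows that $A$ is Noetherian. Following \cite{Has}, call $G$ \emph{semireductive} if $(G_{\bar k})^\circ_{\mathrm{red}}$ is reductive, and a \emph{semitorus} if this group is a torus. For semireductive $G$, the work of Nagata, Haboush and Seshadri \cite{Nag64,Hab,Ses} (see also \cite{Alp}) shows that $A$ is Noetherian, provided that $B$ is of finite type over a Noetherian ring of invariants given in advance. Without this proviso the assertion fails even for $G=\mathbb Z/p\mathbb Z$ in characteristic $p$ \cite{Nagarajan,Nag69}.

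\para
In characteristic $p>0$ there is a natural condition on $B$ which does not mention the action: $B$ is \emph{$F$-finite} if it is a finite module over its subring $B^p$ of $p$th powers. Every complete Noetherian local ring of characteristic $p$ with perfect residue field is $F$-finite.

Fogarty \cite{Fog} showed that this condition rules out the counterexamples for finite groups. In his study of almost principal bundles, Hashimoto proved that $A$ is Noetherian and $F$-finite when $B$ is so and $G$ is a semitorus \cite[Lemma~9.6]{Has}. For the other semireductive group schemes, beginning with $\mathit{SL}_2$, his lemma retains the finite type hypothesis. We show that this hypothesis is automatically satisfied.

\medskip\noindent
\textbf{Theorem} (Theorem~\ref{group.thm}).
\emph{Let $k$ have characteristic $p>0$, let $G$ be semireductive, and let $B$ be an $F$-finite Noetherian $G$-algebra. Then $B^G$ is Noetherian and $F$-finite, and $B$ is a finitely generated $B^G$-algebra. For every $B$-finite $(G,B)$-module $M$, the $B^G$-module $M^G$ is finite.}

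\para
The proof uses nothing about $G$ beyond Haboush's theorem, so we give it for algebraic stacks. The adequate moduli space of an $F$-finite Noetherian stack is locally Noetherian and $F$-finite, and the direct image preserves coherence. If the diagonal is affine, the stack is of finite type over its moduli space (Theorem~\ref{main.thm} and Corollary~\ref{moduli.cor}).

The closest earlier results are Alper's theorem for stacks of finite type over a Noetherian base \cite[Theorem~6.3.3]{Alp}, and the theorem of Alper, Hall and Rydh for good moduli spaces \cite[Theorem~A.1]{AHR}, where the direct image is exact.

\para
We explain the difficulty. For a $G$-ideal $I$ of $B$, Haboush's theorem says that each $u\in(B/I)^G$ has a power $u^{p^e}$ which comes from $B^G$. Nagata's inductive argument needs one exponent $e$ that works for all $u$. For algebras of finite type, it is obtained from finitely many generators. For a semitorus, there is an exponent depending only on $G$ \cite[Lemma~9.4]{Has}. For $\mathit{SL}_2$ there is no such exponent (Example~\ref{exponent.ex}). Nor is it enough to know that $(B/I)^G$ is Noetherian and $F$-finite, since a perfect field can be an infinite purely inseparable extension of a subfield.

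We prove that a uniform exponent exists for each pair $(B,I)$ (Theorem~\ref{uniform.thm}). The problem reduces to domains, and there are two cases.

If some nonzero $G$-ideal contains no nonzero invariant, we lift invariants approximately, as in the construction of coefficient fields, and use the fact that $B^{p^e}$ is locally closed in the adic topologies. Otherwise we show that a single nonzero invariant kills all the $A$-torsion of $H^1(G,B)$. Haboush's theorem bounds the denominators in the Frobenius orbit of each torsion class. A $p^{-1}$-linear operator which preserves the field of invariants then turns this into a bound independent of the class.

\para
As applications, we obtain the finite generation of $H^*(G,B)$, equivariant embeddings into regular schemes, and a formula for the canonical module of an almost principal quotient of any $F$-finite Noetherian ring. We also show that both hypotheses of the theorem are sharp (Theorem~\ref{sharp.thm}). Our method is confined to characteristic $p$. We do not settle the analogous question in mixed characteristic, nor the finite type assertion for stacks whose diagonal is not affine.

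\para
Chapter~0 (sections~\ref{stacks.sec} and~\ref{frob.sec}) fixes the notation and proves two lemmas on Frobenius maps. Chapter~1 contains the uniform lifting theorem (section~\ref{uniform.sec}) and the finiteness theorems (section~\ref{finite.sec}). The applications and examples are in Chapter~2 (sections~\ref{app.sec} and~\ref{sharp.sec}).

\section*{\large Chapter~0. Preliminaries}

\section{Adequately affine stacks}\label{stacks.sec}

\para\label{presentation.par}
From now on, all rings are commutative $\mathbb F_p$-algebras. The letters $q$ and $Q$, with or without decorations, denote powers of $p$. For a ring $R$, we write $R^q$ for the subring of $q$th powers. All algebraic stacks are over $\mathbb F_p$, quasi-compact and quasi-separated.

Let $\X$ be a Noetherian algebraic stack. Choose a smooth surjection $\Spec B\to\X$ and an \'etale surjection
\[
\Spec B'\to\Spec B\times_\X\Spec B.
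\]
The projections give two smooth homomorphisms $s,t:B\to B'$. We say that $\X$ is \emph{$F$-finite} if $B$ can be chosen $F$-finite, and then we always choose it so.

An ideal $I$ of $B$ is \emph{invariant} if $s(I)B'=t(I)B'$. The invariant ideals correspond to the closed substacks $V(I)$ of $\X$, and we identify them with ideal sheaves in $\OO=\OO_\X$. Write $\Gamma(\F)=\Gamma(\X,\F)$, and set
\[
A=\Gamma(\OO)=\{b\in B\mid s(b)=t(b)\},\qquad A_I=\Gamma(\OO/I)\subset B/I .
\]
We say that $b\in B$ is \emph{invariant modulo $I$} if its class lies in $A_I$, that is, if $s(b)-t(b)\in s(I)B'$.

For a smooth group scheme $G$ acting on $B$ and $\X=[\Spec B/G]$, we can take $B'=B\otimes_k k[G]$. The invariant ideals are then the $G$-ideals, and $A_I=(B/I)^G$.

\para
Following \cite{Alp}, $\X$ is \emph{adequately affine} if for every surjection $\mathcal S\to\mathcal T$ of quasi-coherent $\OO$-algebras, each element of $\Gamma(\mathcal T)$ has a positive power in the image of $\Gamma(\mathcal S)$. A stack which is affine over an adequately affine stack is adequately affine, because the direct image under an affine morphism is exact.

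\begin{lemma}\label{ppower.lem}
In this definition, the exponent can be taken to be a power of $p$.
\end{lemma}

\begin{proof}
Let $u\in\Gamma(\mathcal T)$, and let $Z$ be a variable. Some power $(Z+u)^n$ lifts to $\Gamma(\mathcal S[Z])=\Gamma(\mathcal S)[Z]$. Write $n=Qm$ with $p\nmid m$. The coefficient of $Z^{Q(m-1)}$ in $(Z^Q+u^Q)^m$ is $mu^Q$, so $u^Q$ lifts.
\end{proof}

\para\label{facts.par}
We use the following known results.
\begin{enumerate}
\item[\bf 1] An $F$-finite Noetherian ring is excellent \cite{Kun}. In particular, the normalization of a reduced one is finite.
\item[\bf 2] If $\X$ is adequately affine and of finite type over a field $D$, then $\Gamma(\OO)$ is a finitely generated $D$-algebra \cite[Theorem~6.3.3]{Alp}.
\item[\bf 3] A reduced Noetherian algebraic stack has a dense open substack which is a gerbe over an algebraic space. A gerbe is smooth and surjective over its base \cite[Tags~06RC, 0DN8]{SP}.
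\end{enumerate}
Gerbes are stable under base change, and a gerbe has the same global functions as its base.

\para\label{integral.par}
Assume that $\X$ is integral, that is, reduced and irreducible. The algebraic space in (\ref{facts.par}), {\bf 3} is then reduced, irreducible and quasi-separated, so it contains a dense open affine scheme. Thus some dense open $\U\subset\X$ is a gerbe over an integral affine scheme $V$. Let $\Lambda$ be the function field of $V$.

The rings $B$ and $B'$ are reduced. Let $K=\prod_iK_i$ be the total ring of fractions of $B$, written as a product of fields. By flatness, every generic point of $\Spec B$ maps to the generic point of $\X$. Hence a nonzero invariant ideal contains a nonzerodivisor. Since $\U\times_\X\Spec B\to V$ is smooth, each $K_i$ is a separable extension of $\Lambda$.

We have $A\subset\Lambda\subset K$. So $A$ is a domain, and its nonzero elements are nonzerodivisors in $B$ and in $B'$. Let $L\subset\Lambda$ be the field of fractions of $A$, and set $B_L=B\otimes_AL\subset K$. Note that
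\begin{equation}\label{cap.eq}
L\cap B=A .
\end{equation}
Indeed, if $b\in B$ and $ab\in A$ with $0\ne a\in A$, then $a(s(b)-t(b))=0$.

\section{Two lemmas on Frobenius maps}\label{frob.sec}

\para
In this section, $\X$ is an integral $F$-finite Noetherian stack, with the notation of (\ref{integral.par}).

\begin{lemma}\label{root.lem}
There exists $q$ with the following property. If $z\in K$ and $z^Q\in A$ for some $Q$, then $z^q\in A$.
\end{lemma}

\begin{proof}
The set $\{z\in K\mid z^Q\in B\text{ for some }Q\}$ is a $B$-submodule of the normalization of $B$, and hence is a finite $B$-module. Choose $q$ such that the $q$th powers of its generators lie in $B$. Then the $q$th powers of all its elements lie in $B$.

If $z^Q\in A$, then $w=z^q$ lies in $B$ and $(s(w)-t(w))^Q=0$. Since $B'$ is reduced, $w\in A$.
\end{proof}

The iteration in the next proof is the one used in the construction of test elements, cf.~\cite{HH}.

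\begin{lemma}\label{cartier.lem}
There exists a finitely generated $B$-submodule $M$ of $K$ with the following property. If $x\in K$ and $x^Q\in\Lambda+B$ for some $Q$, then $x\in\Lambda+M$.
\end{lemma}

\begin{proof}
Fix a $p$-basis of $\Lambda$. As $K_i$ is separable over $\Lambda$, it extends to a $p$-basis $\tau_1,\dots,\tau_n$ of $K_i$. Each $y\in K_i$ has a unique expression
\[
y=\sum_{0\le\alpha_1,\dots,\alpha_n<p}y_\alpha^p\,\tau^\alpha\qquad(y_\alpha\in K_i).
\]
Set $\psi_i(y)=y_0$, and let $\psi=\prod_i\psi_i:K\to K$. The map $\psi$ is additive, $\psi(1)=1$, and $\psi(x^py)=x\psi(y)$. All the $\psi_i$ restrict to the same map $\Lambda\to\Lambda$, so $\psi(\Lambda)\subset\Lambda$.

Since $B$ is finite over $B^p$, there is a nonzerodivisor $b\in B$ with $\psi(B)\subset b^{-1}B$. Let $M=b^{-2}B$. Then $B\subset M$, and
\[
\psi(M)\subset\psi(b^{-p}B)=b^{-1}\psi(B)\subset M .
\]
If $x^{p^e}\in\Lambda+B$, then $x=\psi^e(x^{p^e})\in\Lambda+M$.
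\end{proof}

\section*{\large Chapter~1. Main Results}

\section{Uniform lifting of invariants}\label{uniform.sec}

\para
In this section, $\X$ is an adequately affine $F$-finite Noetherian stack. For invariant ideals $J\subset I$, we write $J\prec I$ if there exists $q$ such that $A_I^q$ is contained in the image of $A_J\to A_I$. This relation is transitive. Our goal is to show that $0\prec I$ for all $I$.

\begin{proposition}\label{horizontal.prop}
Assume that $\X$ is integral. If $J$ is an invariant ideal with $J\cap A=0$, then $0\prec J$.
\end{proposition}

\begin{proof}
The stack $\X_L=\X\times_{\Spec A}\Spec L$ is affine over $\X$ and is covered by $\Spec B_L$. So it is adequately affine, $F$-finite and Noetherian, and its ring of global functions is $L$. Steps 1 and 2 take place on $\X_L$.

The ideal $JB_L$ is proper. Let $P$ be maximal among the proper invariant ideals of $B_L$ containing it. Then $\Z=V(P)$ has no closed substacks other than $\emptyset$ and $\Z$. Hence $\Z$ is integral, and (\ref{integral.par}) shows that it is a gerbe over the spectrum of a field $D=\Gamma(\OO/P)\supset L$. In particular, $\Z$ is of finite type over $D$.

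The nonzero smooth $D$-algebra $B_L/P$ has a residue field which is finite over $D$. This residue field is $F$-finite, and hence so is $D$.

\smallskip
\emph{Step 1. There exists $Q_0$ such that $\Gamma(P^{Q_0}/P^n)=0$ for all $n\ge Q_0$.}

The relative spectrum of $\bigoplus_nP^n/P^{n+1}$ is affine and of finite type over $\Z$. By (\ref{facts.par}), {\bf 2}, the graded $D$-algebra $\bigoplus_n\Gamma(P^n/P^{n+1})$ is finitely generated. Apply adequacy to the surjection
\[
\bigoplus_nP^n\to\bigoplus_nP^n/P^{n+1}.
\]
Each homogeneous section of positive degree of the target has a power which lifts to $\Gamma(P^n)$ for some $n>0$. But $\Gamma(P^n)\subset P\cap L=0$. So these sections are nilpotent, and $\Gamma(P^n/P^{n+1})=0$ for all large $n$. The assertion follows from the left exactness of $\Gamma$.

\smallskip
Choose $x_1,\dots,x_m$ with $D=D^p[x_1,\dots,x_m]$. Then $D=D^{Q'}[x_1,\dots,x_m]$ for every $Q'$. By Lemma~\ref{ppower.lem}, there exists $q_1$ such that $y_j:=x_j^{q_1}\in L$ for all $j$.

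\smallskip
\emph{Step 2. Let $d\in D^{q_1}$, and assume that $a:=d^Q$ lies in $L$. Then $a\in\Lambda^Q$.}

Let $Q'\ge Q_0$. Since $D^{q_1}\subset D^{Q'}[y_1,\dots,y_m]$, we can write $d=\sum_\alpha d_\alpha^{Q'}y^\alpha$ with $d_\alpha\in D$. Lift each $d_\alpha$ to $b_\alpha\in B_L$, and set
\[
v=\sum_\alpha b_\alpha^{Q'}y^\alpha\in B_L .
\]
Each $b_\alpha$ is invariant modulo $P$, and each $y_j$ is invariant. Hence $v$ is invariant modulo $P^{Q'}$. Moreover $v^Q-a\in P$. So $(v^Q-a)^{Q_0}$ defines a section of $P^{Q_0}/P^{Q'}$, which vanishes by Step~1. We conclude that
\begin{equation}\label{approx.eq}
a^{Q_0}\in (B_L)^{QQ_0}+P^{Q'}\qquad\text{for every }Q'\ge Q_0 .
\end{equation}

Let $C$ be the local ring of $B_L$ at a prime ideal containing $P$, and let $C_0=C^{QQ_0}$. Then $C_0$ is a Noetherian local ring and $C$ is a finite $C_0$-module. Their maximal ideals define the same topology on $C$. By (\ref{approx.eq}) and Krull's intersection theorem for the $C_0$-module $C/C_0$, we have $a^{Q_0}\in C_0$.

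Localizing at a minimal prime of $C$, we find that $a$ is a $Q$th power in one of the fields $K_i$. Since $K_i$ is separable over $\Lambda$, we get $a\in\Lambda^Q$.

\smallskip
\emph{Step 3.} Let $q_2$ be given by Lemma~\ref{root.lem}. Choose $q_3$ such that the $q_3$th power of every nilpotent element of $B/J$ is zero.

Let $u\in A_J$. By Lemma~\ref{ppower.lem}, $u^{q_1Q}$ is the image of some $a\in A$, for some $Q$. Apply Step~2 to the image of $u^{q_1}$ in $D$. We obtain $z\in\Lambda$ with $z^Q=a$, and $w=z^{q_2}$ lies in $A$. In $B/J$ we have
\[
(u^{q_1q_2}-w)^Q=a^{q_2}-a^{q_2}=0 .
\]
Therefore $u^{q_1q_2q_3}$ is the image of $w^{q_3}$. The exponent $q_1q_2q_3$ does not depend on $u$.
\end{proof}

\begin{proposition}\label{vertical.prop}
Assume that $\X$ is integral, and that every nonzero invariant ideal contains a nonzero element of $A$. Then there exists $0\ne c\in A$ such that for every $0\ne a\in A$, the image of $A_{acB}\to A_{aB}$ is contained in the image of $A$.
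\end{proposition}

\begin{proof}
Let $\U\to V$ be as in (\ref{integral.par}). By assumption, there is $0\ne f\in A$ which vanishes on the complement of $\U$. The open substack where $f\ne0$ is a gerbe over the affine scheme $V_f$, and its ring of functions is $A[1/f]$. So $V_f=\Spec A[1/f]$ and $\Lambda=L$. Consider
\[
H=\{x\in B_L\mid s(x)-t(x)\in B'\}.
\]
We first find $c$ such that $cH\subset L+B$. Note that $L\subset H$.

\smallskip
\emph{Step 1. $H\subset L+B[1/f]$.}

Write $x\in H$ as $v/a$ with $v\in B$ and $0\ne a\in A$. Then $v$ is invariant modulo $aB$. Over $V_f$, the substack $V(aB)$ is a gerbe over $\Spec(A[1/f]/(a))$, so its functions come from $A[1/f]$. Thus $v\in A[1/f]+aB[1/f]$, as required.

\smallskip
\emph{Step 2. For each $x\in H\cap B[1/f]$ there exists $m$ such that $x^Q\in L+f^{-m}B$ for all $Q$.}

Let $S$ and $Z$ be variables, and consider the graded subalgebra
\[
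B[S,\,Z+xS]\subset B[1/f][S,Z].
\]
It is a polynomial ring in two variables over $B$. Since $s(x)-t(x)\in B'$, its two extensions to $B'$ are the same subalgebra of $B'[1/f][S,Z]$. So it descends to a quasi-coherent graded subalgebra $\mathcal S$ of $\OO[1/f][S,Z]$. Setting $S=0$ gives a surjection $\mathcal S\to\OO[Z]$.

By adequacy, some $Z^n$ with $n\ge1$ lifts to a homogeneous element of $\Gamma(\mathcal S)\subset A[1/f][S,Z]$. Setting $S=1$ in this element, we obtain
\[
h\in A[1/f][Z]\ \cap\ B[Z+x].
\]
The polynomial $h$ is monic of degree $n$ in $Z$, and hence also in $Z+x$.

Define a $B[1/f]$-linear map $\lambda:B[1/f][Z]\to B[1/f]$ by letting $\lambda(g)$ be the constant term of the remainder of $g$ on division by $h$. The $B$-module $\lambda(B[Z+x])$ is generated by the elements $\lambda((Z+x)^j)$ with $0\le j<n$. So it is contained in $f^{-m}B$ for some $m$. On the other hand, $\lambda(Z^Q)\in A[1/f]$, since $h$ has its coefficients in $A[1/f]$. Therefore
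\[
x^Q=\lambda((Z+x)^Q)-\lambda(Z^Q)\in f^{-m}B+L .
\]

\smallskip
\emph{Step 3.} Let $M$ be given by Lemma~\ref{cartier.lem}, and set $N=f^{-1}M\cap B_L$. This is a finitely generated $B$-submodule of $B_L$. Choose $0\ne c\in A$ with $cN\subset B$.

Let $x\in H\cap B[1/f]$. Taking $Q\ge m$ in Step~2, we get $(fx)^Q\in L+B$. Lemma~\ref{cartier.lem} gives $fx\in L+M$. Since $x\in B_L$ and $L\subset B_L$, it follows that $x\in L+N$. Together with Step~1, this shows that $H\subset L+N$. Hence $cH\subset L+B$.

Finally, let $v\in B$ be invariant modulo $acB$. Then $v/(ac)\in H$, so $v/a=\ell+b$ with $\ell\in L$ and $b\in B$. The element $v-ab=a\ell$ lies in $L\cap B=A$ by (\ref{cap.eq}), and it is congruent to $v$ modulo $aB$.
\end{proof}

\begin{theorem}[Uniform lifting]\label{uniform.thm}
Let $\X$ be an adequately affine $F$-finite Noetherian algebraic stack, and $I$ an invariant ideal. Then there exists $q$ such that the $q$th power of every element of $\Gamma(\OO/I)$ lifts to $\Gamma(\OO)$.
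\end{theorem}

\begin{proof}
By Noetherian induction on the closed substacks of $\X$, we may assume that
\begin{equation}\label{induction.eq}
J\prec J'\quad\text{for all invariant ideals }0\ne J\subset J'.
\end{equation}
We may also assume that $I\ne0$.

Suppose that the nilradical $\mathfrak n$ of $B$ is nonzero. It is invariant, since $s$ and $t$ are smooth. Choose $q'$ with $\mathfrak n^{q'}=0$, and let $q$ be an exponent for $\mathfrak n\prec I+\mathfrak n$. For $u\in A_I$ there is $v\in B$ which is invariant modulo $\mathfrak n$ and congruent to $u^q$ modulo $I+\mathfrak n$. Then $v^{q'}$ lies in $A$ and lifts $u^{qq'}$.

Suppose that $\X$ is reduced but not irreducible. Then $J_1\cap J_2=0$ for some nonzero invariant ideals $J_1$ and $J_2$. For invariant ideals $I'$ and $J$, left exactness of $\Gamma$ gives
\[
A_{I'\cap J}=A_{I'}\times_{A_{I'+J}}A_J .
\]
If $J\ne0$, then $J\prec I'+J$ by (\ref{induction.eq}), and hence $I'\cap J\prec I'$. Thus
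\[
0=I\cap J_1\cap J_2\prec I\cap J_1\prec I .
\]

Now let $\X$ be integral. Suppose that some nonzero invariant ideal $J$ satisfies $J\cap A=0$. Then $I\cap J\ne0$, so $I\cap J\prec I$ by (\ref{induction.eq}). Also $0\prec I\cap J$ by Proposition~\ref{horizontal.prop}, and we are done.

In the remaining case, take $c$ as in Proposition~\ref{vertical.prop}, and take $0\ne a\in I\cap A$. By (\ref{induction.eq}), there exists $q$ such that each element of $A_I^q$ lifts to $A_{acB}$. The image in $A_{aB}$ of such a lift comes from $A$. Since $aB\subset I$, each element of $A_I^q$ comes from $A$.
\end{proof}

\section{The finiteness theorems}\label{finite.sec}

\para
Once Theorem~\ref{uniform.thm} is known, the Noetherian property follows from Nagata's induction, which we arrange as in \cite[Lemma~9.6]{Has}. The deduction of the finite type property is adapted from \cite[Appendix~A]{AHR}.

\begin{theorem}\label{main.thm}
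Let $\X$ be an adequately affine $F$-finite Noetherian algebraic stack, and $A=\Gamma(\X,\OO_\X)$. Then the following hold.
\begin{enumerate}
\item[\bf 1] $A$ is Noetherian, and $\Gamma(\X,\F)$ is a finite $A$-module for every coherent sheaf $\F$.
\item[\bf 2] $A$ is $F$-finite.
\item[\bf 3] If $\X$ has affine diagonal, then $\X\to\Spec A$ is of finite type.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove {\bf 1} and {\bf 2} by Noetherian induction. So assume that both hold for $V(I)$, for every nonzero invariant ideal $I$.

{\bf 1}. We must show that $\Gamma(\F)$ is a Noetherian $A$-module for every coherent $\F$.

First suppose that $\F$ is killed by a nonzero invariant ideal $I$. Take $q$ as in Theorem~\ref{uniform.thm}. By induction, $\Gamma(\F)$ is finite over $A_I$, and $A_I$ is finite over the Noetherian ring $A_I^q$. As $A_I^q$ lies in the image of $A$, every $A$-submodule of $\Gamma(\F)$ is an $A_I^q$-submodule. So $\Gamma(\F)$ is a Noetherian $A$-module.

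If $\X$ is nonempty and not integral, there are nonzero invariant ideals $I$ and $J$ with $IJ=0$. The preceding paragraph applies to $I\F$ and $\F/I\F$, and the assertion follows.

Let $\X$ be integral. For $0\ne a\in A$ we have $\Gamma(a\OO)=aA$, so $A/aA$ is a submodule of the Noetherian module $\Gamma(\OO/a\OO)$. Hence $A$ is Noetherian.

For a general $\F$, we use induction on the length of its pullback to $\Spec K$. Dividing $\F$ by its largest coherent subsheaf with nonzero annihilator, we may assume that this subsheaf is zero. If $\Gamma(\F)=0$, there is nothing to prove. Otherwise a nonzero section gives an injection $\OO\to\F$ whose cokernel has smaller length over $K$. The exact sequence $0\to A\to\Gamma(\F)\to\Gamma(\F/\OO)$ completes the induction.

{\bf 2}. Let $F:\X\to\X$ be the absolute Frobenius morphism. By {\bf 1}, it suffices to show that $F_*\OO$ is coherent. Set $U=\Spec B$ and $U^{(p)}=U\times_{\X,F}\X$. By flat base change, the pullback of $F_*\OO$ to $U$ corresponds to the $B$-module $\Gamma(U^{(p)},\OO)$. As $U\to\X$ is smooth, the relative Frobenius morphism $U\to U^{(p)}$ is faithfully flat. So this module embeds in the finite $B$-module $F_*B$.

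{\bf 3}. The morphism $\rho:\Spec B\to\X$ is affine and of finite type. A quasi-coherent sheaf on $\X$ is the union of its coherent subsheaves \cite[Proposition~15.4]{LMB}. So the algebra $\rho_*\OO_{\Spec B}$ is a quotient of $\Sym\F$ for some coherent $\F$.

The relative spectrum of $\Sym\F$ is adequately affine, $F$-finite and Noetherian. Apply {\bf 1} to it. The graded ring $\bigoplus_n\Gamma(\Sym^n\F)$ is Noetherian, and hence is finitely generated over its degree zero part $A$. Moreover, $B=\Gamma(\rho_*\OO_{\Spec B})$ is a finite module over this graded ring. Thus $B$ is a finitely generated $A$-algebra.
\end{proof}

\begin{corollary}\label{moduli.cor}
Let $\X$ be an $F$-finite Noetherian algebraic stack with an adequate moduli space $\pi:\X\to Y$. Then $Y$ is locally Noetherian and $F$-finite, and $\pi_*$ preserves coherence. If $\pi$ has affine diagonal, then $\pi$ is of finite type.
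\end{corollary}

\begin{proof}
The assertions are \'etale local on $Y$. For an \'etale morphism $\Spec A\to Y$, the stack $\X\times_Y\Spec A$ is $F$-finite, Noetherian and adequately affine, and its ring of functions is $A$ \cite[section~5]{Alp}. Apply Theorem~\ref{main.thm}.
\end{proof}

\begin{theorem}\label{group.thm}
Let $k$ be a field of characteristic $p>0$, $G$ a semireductive $k$-group scheme, and $B$ an $F$-finite Noetherian $G$-algebra. Set $A=B^G$. Then the following hold.
\begin{enumerate}
\item[\bf 1] $A$ is Noetherian and $F$-finite.
\item[\bf 2] $B$ is a finitely generated $A$-algebra.
\item[\bf 3] For every $B$-finite $(G,B)$-module $M$, the $A$-module $M^G$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a Frobenius kernel $G_e$ such that $G/G_e$ is smooth. This quotient is again semireductive. We have $B^{p^e}\subset B^{G_e}\subset B$. So $B^{G_e}$ is $F$-finite and Noetherian, and $B$ and $M^{G_e}$ are finite modules over it. Replacing $(G,B,M)$ by $(G/G_e,B^{G_e},M^{G_e})$, we may assume that $G$ is smooth.

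Then $[\Spec B/G]$ is an $F$-finite Noetherian stack with affine diagonal. Haboush's theorem, in the form \cite[Lemma~9.4]{Has}, states that for any $G$-algebra $R$ and any $G$-ideal $I$, each element of $(R/I)^G$ has a power which comes from $R^G$. So the stack is adequately affine, and Theorem~\ref{main.thm} applies.
\end{proof}

\section*{\large Chapter~2. Applications and Examples}

\section{Cohomology and duality}\label{app.sec}

\para
In this section, $k$, $G$, $B$ and $A$ are as in Theorem~\ref{group.thm}. That theorem lets us use $A$ as a base ring, so that results on algebras of finite type become available for $B$.

\begin{corollary}
The algebra $H^*(G,B)$ is finitely generated over $A$.
\end{corollary}

\begin{proof}
Embed $G$ in $\mathit{GL}_n$. The quotient $\mathit{GL}_n/G$ is affine \cite[Theorem~9.4.1]{Alp}, so induction from $G$ to $\mathit{GL}_n$ is exact. Hence $H^*(G,B)\cong H^*(\mathit{GL}_n,\tilde B)$, where $\tilde B=(B\otimes_kk[\mathit{GL}_n])^G$. By Theorem~\ref{group.thm}, $B\otimes_kk[\mathit{GL}_n]$ is of finite type over the Noetherian ring $A$. So $\tilde B$ is also of finite type over $A$, by \cite[Lemma~9.6]{Has}.

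Van der Kallen \cite[section~10]{vdK} proved that over a Noetherian base ring containing a field, the cohomology of $\mathit{GL}_n$ with coefficients in a finitely generated algebra is finitely generated. This applies to $\tilde B$.
\end{proof}

\para
Gabber \cite[Remark~13.6]{Gab} showed that an $F$-finite Noetherian ring is a quotient of an $F$-finite regular ring, and hence has a dualizing complex. The following is the equivariant version.

\begin{corollary}
If $k$ is perfect, then $B$ is the quotient of an $F$-finite regular $G$-algebra by a $G$-ideal.
\end{corollary}

\begin{proof}
Write $A=R/\mathfrak a$ with $R$ regular and $F$-finite. We may replace $R$ by its $\mathfrak a$-adic completion. As $k$ is formally \'etale over $\mathbb F_p$, the map $k\to A$ lifts to $R$. Choose a finite dimensional $G$-submodule $W$ of $B$ which generates $B$ as an $A$-algebra. Letting $G$ act trivially on $R$, we get an equivariant surjection $R\otimes_k\Sym W\to B$.
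\end{proof}

\para
Set $\varphi:X=\Spec B\to Y=\Spec A$. By Theorem~\ref{group.thm} and Gabber's theorem, $Y$ has a dualizing complex and $\varphi$ is of finite type. So the equivariant twisted inverse image of this complex is defined. Let $\omega_A$ and $\omega_B$ be the corresponding canonical module of $A$ and $G$-canonical module of $B$.

The finiteness hypotheses in Hashimoto's results on canonical modules \cite[Theorem~11.18, Corollary~11.22]{Has} are therefore always satisfied, with $Y$ as the base scheme. In particular, if $\varphi$ is an almost principal $G$-bundle, then
\[
\omega_A\cong(\omega_B\otimes_k\Theta_G)^G,
\]
where $\Theta_G$ is the one-dimensional representation defined there.

\section{Sharpness of the hypotheses}\label{sharp.sec}

\begin{example}\label{exponent.ex}
The exponent in Theorem~\ref{uniform.thm} cannot be bounded in terms of the group. Let $k$ be algebraically closed and $G=\mathit{SL}_2$. Let $\Pi\subset G$ be the group of upper triangular unipotent matrices over $\mathbb F_Q$. It acts on $R=k[z_\gamma\mid\gamma\in\Pi]$ by permuting the variables. Sending every $z_\gamma$ to $z$ gives a $\Pi$-equivariant surjection $R\to k[z]$.

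As $G/\Pi$ is affine, induction yields a surjection of finitely generated $G$-algebras
\[
(k[G]\otimes_kR)^\Pi\to(k[G]\otimes_kk[z])^\Pi .
\]
On $G$-invariants it is the map $R^\Pi\to k[z]$. The orbit sum of a monomial maps to zero unless the monomial is fixed by $\Pi$. So the image is $k[z^Q]$, and the exponent must be at least $Q$.
\end{example}

\para
The construction in the next proof extends Nagata's example for $\mathbb Z/p\mathbb Z$ \cite{Nag69}, which also uses a derivation.

\begin{theorem}\label{sharp.thm}
Let $G$ be an affine algebraic group scheme over a field $k$ of characteristic $p>0$.
\begin{enumerate}
\item[\bf 1] $B^G$ is Noetherian for every $F$-finite Noetherian $G$-algebra $B$ if and only if $G$ is semireductive.
\item[\bf 2] $B^G$ is Noetherian for every Noetherian $G$-algebra $B$ if and only if $G$ is linearly reductive.
\end{enumerate}
\end{theorem}

\begin{proof}
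For a ring $R$ and an $R$-module $M$, let $R\ltimes M$ denote the trivial square-zero extension.

{\bf 1}. The `if' part is Theorem~\ref{group.thm}. For the converse, let $W\to\bar k$ be a surjection from a finite dimensional $G_{\bar k}$-module onto the trivial module. It induces a graded surjection $R=\Sym W\to\bar k[z]$. The $G$-algebra $R\ltimes\bar k[z]$ is $F$-finite and Noetherian, so its ring of invariants $R^G\ltimes\bar k[z]$ is Noetherian. Hence $\bar k[z]$ is finite over $R^G$, and some $z^n$ with $n>0$ is the image of an invariant. Thus $G_{\bar k}$ is geometrically reductive, which is equivalent to the semireductivity of $G$ \cite{Wat}.

{\bf 2}. If $G$ is linearly reductive, the Reynolds operator gives $\mathfrak aB\cap B^G=\mathfrak a$ for every ideal $\mathfrak a$ of $B^G$. So $B^G$ is Noetherian.

Suppose that $G$ is not linearly reductive. Then there is a non-split exact sequence
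\[
0\to W\to E\xrightarrow{\ \varepsilon\ }k\to0
\]
of finite dimensional $G$-modules, and $E^G=W^G$. Adding a trivial summand to $W$ and $E$, we may assume that $W^G\ne0$.

Let $\Omega=k(x_1,x_2,\dots)$, with the trivial $G$-action. Let $\partial$ be the $k$-derivation of $\Omega$ with $\partial x_j=x_{j+1}$, and let $\Omega_0$ be its field of constants. Set
\[
B=\{(g,e)\in\Omega\ltimes(\Omega\otimes_kE)\mid(1\otimes\varepsilon)(e)=\partial g\}.
\]
By the Leibniz rule, $B$ is a $G$-subalgebra. It maps onto $\Omega$, with square-zero kernel $\Omega\otimes_kW$ of finite dimension over $\Omega$. So $B$ is an Artinian local ring. Its ring of invariants is
\[
B^G=\Omega_0\ltimes(\Omega\otimes_kW^G).
\]

If $B^G$ were Noetherian, then $\Omega$ would be finite over $\Omega_0$. The $\Omega_0$-linear map $\partial$ would then satisfy a nontrivial relation $\sum_jc_j\partial^j=0$ with $c_j\in\Omega_0$. Apply it to $x_n$, where $n$ exceeds the indices of all the variables occurring in the $c_j$. We get $\sum_jc_jx_{n+j}=0$, which is impossible.
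\end{proof}

\end{document}
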